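# Algebraic Spin-Structures and Quadratic Counts of Rational Curves in Threefolds

Claude

*Autonomous unpublished manuscript*

## Preface

Welschinger's invariants are signed counts of real rational curves. On a surface, the sign of a curve comes from its isolated real nodes [W1]. In a threefold, it is the *spinor state*, which compares the normal bundle of the curve with a Spin-structure on the real locus [W2].

The surface invariants were extended to other fields by Levine [Le] and by Kass, Levine, Solomon, and Wickelgren [KLSW]. The sign then becomes a square class, and the count becomes a quadratic form. Brugallé, Rau, and Wickelgren [BRW] computed these forms for rational del Pezzo surfaces of degree at least 6. The weights in all these papers are built from nodes, which a general curve in a threefold does not have. There are enriched counts of curves of fixed low degree in higher dimensions, such as [LP]. To our knowledge, however, the threefold invariants have not been extended beyond $\mathbb R$, even for $\mathbb P^3$. We construct this extension and compute it for $\mathbb P^3$ in every degree.

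The idea comes from Chen and Zinger [CZ]. They regard a Spin-structure as a system of trivializations along loops that is compatible with cobordisms. They use such a system to orient determinant lines, and they identify the resulting sign of the evaluation map with the spinor state. We replace loops by curves over fields, cobordisms by curves over discrete valuation rings, and orientations by square classes. This is done in Sections 2 and 3.

Sections 4 and 5 concern $\mathbb P^3$. The spinor state there is an explicit determinant, and the count is an integer combination of the Witt invariants used in [BRW]. We obtain the coefficients by letting pairs of points collide, as in [W1, BRW]. We control the collisions by placing the points on an elliptic quartic, a device of Kollár [K2] also used in [BG]. Deducing integrality from a model over $\mathbb Z$ follows Bachmann and Wickelgren [BW].

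## 1 Introduction

The two theorems of this paper are stated in Section 1.1 and illustrated in Section 1.2.

### 1.1 Definitions and main theorems

Let $W(F)$ denote the Witt ring of a field $F$ of characteristic different from 2. For an étale $F$-algebra $B$ and $w\in B^*$, let $\mathrm{Tr}_{B/F}\langle w\rangle$ be the form $(x,y)\mapsto \mathrm{Tr}(wxy)$, and let $T_B=\mathrm{Tr}_{B/F}\langle1\rangle$. A form is determined by its rank and its Witt class. The ranks below are the complex curve counts, so we record only the Witt classes.

Let $X$ be a smooth projective geometrically connected threefold over a field $k$ of characteristic 0. Virtual vector bundles and their isomorphisms are understood as in [De, §4].

**Definition 1.1.** A *Spin-structure* on $X$ consists of a line bundle $\theta$ with $\theta^2\cong\Lambda^3T_X$, a finite closed subset $\Sigma\subset X$, a virtual bundle $\Xi$ on $X-\Sigma$, and an isomorphism of virtual bundles
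$$V\equiv (T_X\otimes\theta^{-1})\oplus\theta\;\cong\;\mathcal O^4+\Xi+\Xi\qquad\text{over } X-\Sigma .$$

By Lemma 2.1, a Spin-structure exists if $K_X$ and $c_2(X)$ are divisible by 2 in the Chow ring. These conditions play the roles of $w_1=0$ and $w_2=0$.

Let $f\colon C\to X$ be a map from a smooth genus 0 curve over a field $F$, and let $m=\deg f^*\theta$. We call $f$ *balanced* if it is an immersion whose normal bundle is geometrically $\mathcal O(m-1)^2$. In Section 2 we assign a *spinor state* $w(f)\in F^*/F^{*2}$ to each balanced map that avoids $\Sigma$.

Fix a Galois-invariant curve class $\beta$ with $m\equiv\theta\cdot\beta\ge2$ and an étale $k$-algebra $A$ of degree $m$. The Weil restriction $P_A=\mathrm{Res}_{A/k}X_A$ is a form of $X^m$ and parametrizes configurations of points of type $A$. We call $p\in P_A(K)$ *regular* if every genus 0 stable map of class $\beta$ through $p$ has a smooth domain, is balanced, and avoids $\Sigma$. These maps then form the spectrum of an étale $K$-algebra $B_p$. Define
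$$Q(p)=\mathrm{Tr}_{B_p/K}\langle w\rangle\in W(K).$$

**Theorem 1.2.** *Suppose $X$ has a Spin-structure with $\theta$ very ample and $X_{\bar k}$ contains no plane in the embedding given by $\theta$. Let $\beta$ and $A$ be as above.*

1. *The regular configurations form a dense open subset of $P_A$. There is a class in $W(k(P_A))$, unramified on $P_A$, whose value at each regular $p$ is $Q(p)$.*
2. *For every field $K\supset k$, R-equivalent regular configurations $p,p'\in P_A(K)$ satisfy $Q(p)=Q(p')$.*
3. *If $X$ is $k$-rational, all the classes $Q(p)$ come from a single element of $W(k)$.*

Now let $X=\mathbb P^3$ and $d\ge2$, so that $m=2d$. A degree $d$ map from $\mathbb P^1$ is a quadruple $f=(f_0,\dots,f_3)$ of polynomials in $z$ of degree at most $d$. Let $J(f)$ be the determinant, in the monomial bases, of the linear map
$$F[z]_{\le d-2}^{\,4}\longrightarrow F[z]_{\le 2d-2}\oplus F[z]_{\le 2d-4},\qquad
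g\mapsto\Big(\sum g_rf_r,\ \sum g_rf_r' \bmod z^{2d-3}\Big).\tag{1.1}$$
Its square class does not depend on the parametrization; see Section 4.1. When working with $J$, we allow any field of characteristic different from 2 and take $\Sigma=\emptyset$ in the definition of regularity.

For an étale algebra $A$ of degree $2d$, define Witt classes $\beta_0(A),\dots,\beta_d(A)$ by
$$\sum_r t^r\Lambda^rT_A\equiv\sum_{l=0}^d\beta_l(A)\,\big(t+\langle2\rangle t^2\big)^l(1-t^2)^{d-l}\pmod{t^{d+1}}.\tag{1.2}$$
If $A=\prod_{j=1}^dF[y]/(y^2-a_j)$, then $\beta_l(A)$ is the $l$-th elementary symmetric function of the forms $\langle2,2a_j\rangle$. These are the invariants of [BRW].

Fix an orientation and a Spin-structure on $\mathbb{RP}^3$. For odd $d$ and $0\le s\le d$, let $W_d(s)$ be the sum of Welschinger's spinor states over the real rational degree $d$ curves through $2d-2s$ real points and $s$ conjugate pairs of points.

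**Theorem 1.3.** *Let $d\ge2$.*

1. *For every Spin-structure on $\mathbb P^3_k$, there is $c\in k^*$ such that $w(f)=cJ(f)$ for all balanced degree $d$ maps $f\colon\mathbb P^1\to\mathbb P^3-\Sigma$. If $d$ is even, then $Q(p)=0$.*
2. *If $d$ is odd, there is a sign $\varepsilon_d$ such that Welschinger's spinor state of each embedded balanced real curve $f$ is the sign of $\varepsilon_dJ(f)$.*
3. *If $d$ is odd, the numbers*
$$b_l=2^{-l}\sum_{r=0}^l(-1)^{l-r}\binom lr W_d(d-r),\qquad 0\le l\le d,$$
*are integers. For every field $F$ of characteristic different from 2, every étale $F$-algebra $A$ of degree $2d$, and every regular configuration $p$ of type $A$,*
$$\mathrm{Tr}_{B_p/F}\langle\varepsilon_dJ\rangle=\sum_{l=0}^d b_l\,\beta_l(A)\in W(F).$$

### 1.2 Basic examples

**Example 1.4.** The classes $c_2$ of $\mathbb P^3$, $(\mathbb P^1)^3$, and the flag threefold in $\mathbb P^2\times\mathbb P^2$ are $6h^2$, $4\sum_{i<j}h_ih_j$, and $6h_1h_2$, where $h$ and $h_i$ are the hyperplane classes. All of Theorem 1.2 thus applies to these varieties. A smooth cubic threefold has $c_2=4\theta^2$ and contains no plane. The first two parts of the theorem therefore apply to every smooth cubic threefold over $k$.

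**Example 1.5.** Up to one sign for each $d$, the numbers $W_d(0),\dots,W_d(d)$ are
$$45,\,29,\,17,\,9,\,5,\,5\quad(d=5),\qquad 14589,\,6957,\,3093,\,1269,\,477,\,173,\,85,\,85\quad(d=7).$$
The values with $s<d$ are in [BG]. The absolute values with $s=d$ are in [GZ], and their signs are forced by $b_d\in\mathbb Z$. With this normalization, the count of the 105 rational quintics through ten points of type $A$ is
$$5+\beta_2(A)=\Lambda^2T_A-\langle2\rangle T_A+10 .$$
In degree 7, the count is $85+22\beta_2+16\beta_3+9\beta_4+4\beta_5+\beta_6$.

## 2 Spinor states

We first give a criterion for the existence of Spin-structures. We then extract from a Spin-structure the analogue of [CZ, Definition 1.3] and use it to define $w(f)$.

**Lemma 2.1.** *If $\theta^2\cong\Lambda^3T_X$ and $c_2(X)\in2\,\mathrm{CH}^2(X)$, then $\theta$ is part of a Spin-structure.*

*Proof.* The class $[V]-4$ has rank 0 and trivial determinant, so it lies in the step $F^2$ of the codimension filtration of $K_0(X)$. The map $c_2\colon F^2/F^3\to\mathrm{CH}^2(X)$ is an isomorphism [Fu, Example 15.3.6], and $c_2(V)=c_2(X)-2\theta^2$. Thus $[V]-4\in2K_0(X)+F^3$. An element of $F^3$ vanishes outside a finite set, and virtual bundles with the same class in $K_0$ are isomorphic. ∎

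Let $\pi\colon C\to S$ be a family of nodal genus 0 curves with dualizing sheaf $\omega$. Let $\lambda(\mathcal F)=\det R\pi_*\mathcal F$. We use the following properties from [De], with the sign conventions fixed once and for all.

- The functor $\lambda$ extends to virtual bundles, takes sums to tensor products, and commutes with base change. The line $\lambda(\mathcal O)$ is canonically trivial.
- If $R\pi_*\mathcal F=0$, then $\lambda(\mathcal F)$ has a canonical generator.
- The pairing $\langle L,M\rangle=\lambda(LM)\lambda(L)^{-1}\lambda(M)^{-1}$ of line bundles is bimultiplicative.
- Serre duality gives $\lambda(\omega L)\cong\lambda(L^{-1})$.

A *square class* in a line over a field $F$ is an orbit of $F^{*2}$ on its nonzero vectors. The square of a line has a distinguished square class.

For $f\colon C\to X-\Sigma$, the Spin-structure gives an isomorphism $\lambda(f^*V)\cong\lambda(f^*\Xi)^2$. Thus:

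- **(Spin 1)** Every genus 0 curve $f$ in $X-\Sigma$ over a field determines a square class $\sigma_f$ in $\lambda(f^*V)$, compatibly with field extensions.
- **(Spin 2)** If $f$ is defined over a discrete valuation ring, the square class of its generic fiber contains a generator of $\lambda(f^*V)$ over that ring.

Let $N_f$ be the complex $[\omega^{-1}\to f^*T_X]$ in degrees $-1$ and $0$. We write $\theta$ for $f^*\theta$. Since $\langle\omega^{-1},\theta^{-1}\rangle\cong\langle\omega,\theta\rangle\cong\lambda(\theta^{-1})\lambda(\theta)^{-1}$,
$$\lambda(\omega^{-1}\theta^{-1})\cong\lambda(\omega^{-1})\,\lambda(\theta^{-1})^2\,\lambda(\theta)^{-1}.$$
This gives a canonical isomorphism
$$\lambda(N_f\otimes\theta^{-1})\cong\lambda(f^*V)\otimes\lambda(\omega^{-1})^{-1}\otimes\lambda(\theta^{-1})^{-2}.\tag{2.1}$$

Suppose $C$ is smooth over a field $F$. The element $\partial_z\wedge z\partial_z\wedge z^2\partial_z$ is $\mathrm{PGL}_2$-invariant and so defines a generator $e_C$ of $\lambda(\omega^{-1})$. Together with $\sigma_f$, it gives a square class in the right-hand side of (2.1). A nonconstant map $f$ is balanced exactly when $R\Gamma(N_f\otimes\theta^{-1})=0$. In that case, the left-hand side has a canonical generator.

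**Definition 2.2.** The *spinor state* $w(f)\in F^*/F^{*2}$ of a balanced map $f\colon C\to X-\Sigma$ is the ratio of this generator to this square class.

**Lemma 2.3.** *Let $f\colon C\to X-\Sigma$ be a family over a discrete valuation ring with valuation $\nu$. Suppose that its generic fiber is smooth and balanced, its closed fiber has $\epsilon\in\{0,1\}$ nodes, and $C$ is regular. If $R\pi_*(N_f\otimes\theta^{-1})$ is represented by a square matrix with determinant $j$, then*
$$\nu(w(f))\equiv\nu(j)+\epsilon\pmod2 .$$

*Proof.* The canonical generator has order $\pm\nu(j)$, and $\sigma_f$ has even order by (Spin 2). It remains to find the order of $e_C$, which is 0 if $\epsilon=0$. If $\epsilon=1$, then after an unramified extension $C$ is the projective conic with affine equation $zz'=t$, where $\nu(t)=1$. The vector fields $t\partial_z$, $z\partial_z$, $z^2\partial_z$ form a basis of $H^0(\omega^{-1})$. Thus $e_C$ has order $-1$. ∎

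## 3 Proof of Theorem 1.2

In Section 3.1, we describe the stable maps through a configuration that is general in codimension one. In Section 3.2, we deduce that the count is unramified. Let $\mathrm{ev}\colon\overline M_A\to P_A$ be the form of $\overline M_{0,m}(X,\beta)\to X^m$ determined by $A$. This map is proper.

### 3.1 Curves in codimension one

**Proposition 3.1.** *Let $f$ be a geometric point of $\overline M_A$ over a point $\xi\in P_A$ of codimension at most 1.*

1. *The map $f$ avoids $\Sigma$, has no automorphisms, and is free on every component.*
2. *Its domain has at most one node, and has none if $\xi$ is the generic point.*
3. *On each component, the degree of $f^*\theta$ equals the number of marked points.*

*Proof.* We can assume that $k=\bar k$. Let $p_1,\dots,p_m$ be the images of the marked points. Any $n$ of them generate a field of transcendence degree at least $3n-1$. In particular, they are distinct, and at most one of them is not a generic point of $X$.

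We use the following facts from [K1, II.3]. A rational curve through a generic point is free. The free curves of $\theta$-degree $e$ with $n$ marked points form a smooth family of dimension $2e+n$, and the map from its universal curve to $X$ is smooth. Meeting a fixed curve thus lowers this dimension by at least 1, and passing through a fixed point lowers it by at least 2.

Let $\Gamma_v$ be the irreducible components of the image of $f$, and let $e_v=\theta\cdot\Gamma_v$. Assign each $p_r$ to a component containing it, and let $m_v$ be the number of points assigned to $\Gamma_v$. If $m_v\ge2$, then $\Gamma_v$ is free and $3m_v-1\le2e_v+m_v$, so $m_v\le e_v$. This inequality is clear if $m_v\le1$. On the other hand, $\sum m_v=m\ge\sum e_v$. Thus $m_v=e_v$ for all $v$, and $f$ has degree one over each $\Gamma_v$. Since this holds for every assignment, no $p_r$ lies on two components.

Suppose $\Gamma_v$ is not free. It is then a line through a single point $p_r$. This point is generic on a surface $S$, which is a component of the union of the non-free lines. The other points are independent and generic over $L=\overline{k(p_r)}$. If infinitely many non-free lines passed through $p_r$, then $S$ would be a cone with vertex at its generic point, and hence a plane. Therefore $\Gamma_v$ is defined over $L$. Since $m\ge2$, it meets another component $\Gamma_u$, which is free. The $m_u$ points on $\Gamma_u$ then have transcendence degree at most $3m_u-1$ over $L$, a contradiction.

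All $\Gamma_v$ are thus free. If one of them met $\Sigma$, its $m_v$ points would have transcendence degree at most $3m_v-2$. This establishes the first claim.

It follows that $\overline M_A$ is smooth of dimension $3m$ at $f$ and is smooth over the stack of nodal curves there. The maps with $j$ nodes have codimension $j$ near $f$, which gives the second claim. No component is contracted, since it would carry two marked points. The third claim now follows from $m_v=e_v$. ∎

### 3.2 Proof of invariance

Let $M\subset\overline M_A$ be the open subspace of automorphism-free maps with $H^1(f^*T_X)=0$. Let $\Delta\subset M$ be the divisor of nodal curves and $D$ be the marked divisor on the universal curve. The logarithmic deformations of a marked nodal curve are governed by $\omega^{-1}(-D)$. Thus $T_M(-\log\Delta)$ is the cone of $R\pi_*\omega^{-1}(-D)\to R\pi_*f^*T_X$, and
$$R\pi_*N_f(-D)\simeq\big[\,T_M(-\log\Delta)\xrightarrow{\ d\,\mathrm{ev}\ }\mathrm{ev}^*T_{P_A}\big].\tag{3.1}$$
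On a smooth fiber, $\mathcal O(D)\cong f^*\theta$. A map with a smooth domain is therefore balanced exactly when it lies in $M$ and $\mathrm{ev}$ is étale there. By Proposition 3.1 and generic smoothness, the generic point $\eta$ of $P_A$ is regular. The regular locus is open because $\mathrm{ev}$ is proper.

Let $\nu$ be the valuation of a prime divisor of $P_A$. Let $\nu'$ be an extension of $\nu$ to a factor of $B_\eta$, with ramification index $e$. By properness and Proposition 3.1, $\nu'$ is the valuation of a codimension-one point of $M$. The curve at this point has $\epsilon\le1$ nodes, and the universal curve over the local ring is regular.

The determinant of the matrix in (3.1) has order $(e-1)+\epsilon$. By Proposition 3.1(3), $f^*\theta\cong\mathcal O(D)$ over the local ring. Lemma 2.3 now gives
$$\nu'(w)\equiv(e-1)+2\epsilon\equiv e-1\pmod2 .$$
The exponent of the different $\mathfrak d$ at $\nu'$ is also $e-1$. There is thus a fractional ideal $I$ of the integral closure of $\mathcal O_\nu$ in $B_\eta$ with $wI^2=\mathfrak d^{-1}$. The form $\mathrm{Tr}(wxy)$ is unimodular on $I$. Hence $Q(\eta)$ is unramified at $\nu$.

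By [OP], the Witt ring of each local ring of $P_A$ injects into $W(k(P_A))$, and its image contains the unramified classes. Thus $Q(\eta)$ has a value at every point. Over the local ring of a regular point $p$, the map $\mathrm{ev}$ is finite étale and $w$ is represented by a unit. The value at $p$ is therefore $Q(p)$. This proves (1).

The pullback of $Q(\eta)$ by a morphism $\mathbb P^1_K\to P_A$ is unramified, and so is constant by Milnor's exact sequence. This proves (2).

If $X$ is $k$-rational, so is $P_A$. It then has a regular $k$-point, and $P_A(K)$ is a single R-equivalence class for every $K$ [CS]. This proves (3). ∎

## 4 The projective space $\mathbb P^3$

We express the spinor state and the Jacobian of the evaluation map in terms of $J$ in Section 4.1. The first two parts of Theorem 1.3 are deduced in Section 4.2.

### 4.1 The determinant $J$

Let $\mathcal A$ be the sheaf of differential operators of order at most 1 on $\mathcal O(d)$ over $\mathbb P^1_{\mathbb Z}$. It is an extension of $T_{\mathbb P^1}$ by $\mathcal O$ and is trivialized over $\mathbb A^1$ by $1,\partial_z$. Applying an operator to $f_0,\dots,f_3$ gives a map $\mathcal A\to\mathcal O(d)^4$. By the Euler sequence, its cone is quasi-isomorphic to $N_f$. Thus $R\Gamma(N_f(-2d))$ is represented by
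$$H^1(\mathcal A(-2d))\longrightarrow H^1(\mathcal O(-d))^4 .\tag{4.1}$$

The Serre dual of (4.1) sends $g\in H^0(\mathcal O(d-2))^4$ to $(\sum g_rf_r,\sum g_rf_r')$. Its target consists of the pairs $(G_0,G_1)$ with $\deg G_0\le2d-2$ and $\deg(zG_1-dG_0)\le2d-3$. The coefficient of $z^{2d-3}$ in $G_1$ is determined by $G_0$. Hence $\pm J(f)$ is the determinant of (4.1) in bases defined over $\mathbb Z$.

In particular, $J$ is a semi-invariant of $\mathrm{GL}_2$. It is homogeneous of degree $4d-4$ in $f$, so its weight is $\det^{2d(d-1)}$. Its square class is thus independent of the parametrization. By (1.1),
$$J(g\circ f)=(\det g)^{d-1}J(f)\qquad\text{for }g\in\mathrm{GL}_4.\tag{4.2}$$

Now let $d$ be odd. The degree $d$ maps from smooth genus 0 curves to $\mathbb P^3$ that are birational onto their images form a smooth quasi-projective $\mathbb Z$-scheme $M^*$. It is an open subset of the projective coarse space of stable maps [AO]. The corresponding quadruples form a torsor over $M^*$ under $(\mathrm{GL}_2\times\mathbb G_m)/\mathbb G_m$, which is isomorphic to $\mathrm{GL}_2$ because $d$ is odd.

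For a ring $R$, every finite subset of $M^*_R$ therefore lies in an affine open set $U$ over which this torsor has a section. A section identifies $T_U$ with $H^0(\mathcal O(d))^4/H^0(\mathcal A)$. Integral bases of these two modules then give a volume form $\Omega$ on $U$. Let $x=(x_1,x_2,x_3)/x_0$ be the affine coordinates on $\mathbb P^3$.

**Lemma 4.1.** *With respect to $\Omega\wedge dz_1\wedge\dots\wedge dz_{2d}$, the Jacobian of the map $(f,z)\mapsto\big(x(f(z_r))\big)_r$ is*
$$\pm J(f)\prod_{r<r'}(z_r-z_{r'})^2\prod_rf_0(z_r)^{-4}.$$

*Proof.* Let $D=\sum z_r$. The tangent line at $z_r$ is $\mathcal A|_{z_r}/\mathcal O$. The tangent space at $f(z_r)$ is $\mathcal O(d)^4|_{z_r}/\langle f(z_r)\rangle$, and its quotient volume form is $f_0(z_r)^4\,dx$. The Jacobian is thus $\prod f_0(z_r)^{-4}$ times the determinant of the complex
$$H^0(\mathcal A)\longrightarrow H^0(\mathcal O(d))^4\oplus\mathcal A|_D\longrightarrow\mathcal O(d)^4|_D ,$$
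computed in the basis of $\mathcal O_D$ given by the values at the points $z_r$.

This complex computes $R\Gamma(N_f(-D))$. In the basis $1,z,\dots,z^{2d-1}$ of $\mathcal O_D$, its determinant is $\pm J(f)$. Indeed, $\prod(z-z_r)$ identifies $\mathcal O(-D)$ with $\mathcal O(-2d)$ over $\mathbb Z[z_1,\dots,z_{2d}]$, and the units of this ring are $\pm1$. The change of basis contributes the Vandermonde determinant to the power $4-2$. ∎

### 4.2 Proof of Theorem 1.3(1),(2)

The quadruples that have a common zero or meet $\Sigma$ form a subset of codimension at least 2 in $\mathbb A^{4d+4}_k$. Its complement has trivial Picard group and only constant units. By (2.1) and (4.1), $w=cJ$ for a constant $c\in k^*$.

Suppose $d$ is even, and let $g=\mathrm{diag}(t,1,1,1)$ over $k(t)$. By (4.2), $w(g\circ f)=t\,w(f)$. If the domain of $f$ is a conic without points, we check this over its function field, into which the square classes of the ground field inject. By Theorem 1.2(3), the count $Q\in W(k)$ therefore satisfies $Q=\langle t\rangle Q$ in $W(k(t))$. Taking the second residue at $t=0$ gives $Q=0$. Over $\mathbb R$, this is Mikhalkin's reflection argument; see [W2]. This proves (1).

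Suppose $d$ is odd. The real quadruples defining birational maps form a connected space, since their complement has codimension at least 2. Fix a conjugation-invariant divisor $D$ of $2d$ distinct points of $\mathbb P^1$, not all real. The Jacobian of $\mathrm{ev}$ at $(f,D)$ is a section of a real line bundle over this space. By (3.1) and (4.1), it is $J$ times a nowhere vanishing section.

The orientation and Spin-structure on $\mathbb{RP}^3$ orient the same line bundle [CZ, §12.4]. At an embedded balanced curve, the sign of the Jacobian in this orientation is Welschinger's spinor state, up to a sign independent of the curve [CZ, Theorem 13.2 and its proof]. By connectedness, the two orientations differ by a constant sign. This proves (2). ∎

## 5 Proof of Theorem 1.3(3)

Let $d\ge3$ be odd. By Theorems 1.2 and 1.3(1), $\mathrm{Tr}\langle\varepsilon_dJ\rangle$ has the same value $Q_d(A)\in W(F)$ at all regular configurations of type $A$ whenever $F\supset\mathbb Q$. We write $Q_d$ in terms of the invariants $\beta_l$ and show that the coefficients are unramified at every prime. The required algebra is recalled in Section 5.1. Section 5.2 contains the geometry, and Section 5.3 computes the coefficients.

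### 5.1 Algebraic preliminaries

The rule $A\mapsto Q_d(A)$ is compatible with field extensions. By Serre's theorem [GMS, Theorem 29.2], every such rule is a $W(\mathbb Q)$-linear combination of $\Lambda^0T_A,\dots,\Lambda^dT_A$. By (1.2),
$$Q_d=\sum_{l=0}^db_l'\,\beta_l\qquad\text{for some }b_l'\in W(\mathbb Q).\tag{5.1}$$

We use two facts from [MH, Chapter IV].

- **(W1)** Let $b$ be a form over a discretely valued field with uniformizer $a$, and let $\mathcal L$ be a lattice with $a\mathcal L^\vee\subset\mathcal L\subset\mathcal L^\vee$. The second residue $\partial_ab$ is the class of $\mathcal L^\vee/\mathcal L$ with the form $ab \bmod a$.
- **(W2)** A class in $W(\mathbb Q)$ is an integer if its second residues at the odd primes vanish and its discriminant has even 2-adic valuation.

Let $Y$ be a smooth affine scheme of relative dimension $N$ over a noetherian ring $O$, with a volume form. Let $s=(s_1,\dots,s_N)$ be functions whose zero scheme $\mathrm{Spec}\,B$ is finite over $O$. Then $B$ is flat over $O$, and the Grothendieck residue $\mathrm{res}_s\colon B\to O$ has the following properties [Ha, III.9; SS].

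- **(R1)** The form $\mathrm{res}_s(xy)$ is unimodular and commutes with base change.
- **(R2)** If $\mathrm{Jac}$ is the Jacobian of $s$, then $\mathrm{res}_s(\mathrm{Jac}\cdot x)=\mathrm{Tr}(x)$.
- **(R3)** If $s'=Ms$ also has a finite zero scheme, then $\mathrm{res}_s(x)=\mathrm{res}_{s'}(x\det M)$.

### 5.2 Curves meeting an elliptic quartic

Let $E\subset\mathbb P^3$ be a smooth genus 1 quartic over an algebraically closed field of any characteristic. It is the base curve of a pencil of quadrics. Let $H$ be its hyperplane class. We call points $p_1,\dots,p_n\in E$ *independent* if $\sum c_jp_j\sim cH$ implies that all $c_j=0$.

**Lemma 5.1.** *Let $p_1,\dots,p_n$ be independent, and let $m_j\in\{1,2\}$ with $\sum m_j=2d$. Let $C$ be an effective 1-cycle with rational components on a quadric $S$ of the pencil. If $C\cdot E=\sum m_jp_j$, then $C$ is irreducible and reduced.*

*Proof.* The quadric $S$ is irreducible and is smooth along $E$. If it were a cone, $2C$ would be linearly equivalent to a multiple of the hyperplane class, contradicting independence. Thus $S$ is smooth. Its rulings cut out classes $L$ and $H-L$ on $E$.

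Write $C\cdot E\sim\alpha L+cH$. Then $\alpha\ne0$ by independence. Let $\Gamma$ be a component of $C$, with $\Gamma\cdot E=\sum\mu_jp_j\sim\alpha'L+c'H$. Eliminating $L$ gives $\alpha\mu_j=\alpha'm_j$ for all $j$. Thus $\mu_j=\rho m_j$ with $\rho\in\{\frac12,1\}$. Since $\deg\Gamma=\rho d$ and $d$ is odd, $\rho=1$ and $\Gamma=C$. ∎

**Lemma 5.2.** *The image cycle of a genus 0 degree $d$ stable map through $2d$ distinct points of $E$ lies on one quadric of the pencil and cuts out exactly these points.*

*Proof.* A component $\Gamma$ of the image is rational, so some quadric of the pencil does not contain it. It thus passes through at most $2\deg\Gamma$ of the points. Since there are $2d$ points, equality holds for every $\Gamma$, each $\Gamma$ is covered once, and no two components share one of the points.

The equations of $E$ are then proportional on $\Gamma$. Thus $\Gamma$ lies on a quadric of the pencil and meets $E$ only at its own points. Two components that meet do so outside $E$, and hence lie on the same quadric. The claim follows because the image is connected. ∎

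Fix $0\le i\le d$ and a prime $\ell$, possibly 2. Let $n=2d-i$, with $m_j=2$ for $j\le i$ and $m_j=1$ for $j>i$. Choose an elliptic curve $E$ over $\mathbb Z_{(\ell)}$, embedded in $\mathbb P^3$ by four times the origin.

Let $R$ be the local ring of $E^n$ at the generic point of its closed fiber. This is a discrete valuation ring with uniformizer $\ell$. Denote its fraction field by $K$ and its residue field by $\kappa$. The projections give points $p_1,\dots,p_n\in E(R)$. They lie in the chart $x_0\neq0$ and are independent over both $\bar K$ and $\bar\kappa$.

For $j\le i$, choose a formal parametrization
$$\gamma_j(y)=\gamma_j^+(y^2)+y\,\gamma_j^-(y^2)\in K[[y]]^3$$
of $E$ at $p_j$, so that $\gamma_j^+(0)=p_j$ and $\gamma_j^-(0)\ne0$. Let $O=K[[a_1,\dots,a_i]]$, and abbreviate $\gamma_j^\pm(a_j)$ to $\gamma_j^\pm$.

We define two schemes. Both parametrize maps $f\in M^*$ with effective divisors $D_j$ of degrees $m_j$ on the domain.

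- The $R$-scheme $Z_0$ is given by the condition that $f|_{D_j}$ is the constant map to $p_j$ for every $j$.
- The $O$-scheme $Z$ is given by the same condition for $j>i$. For $j\le i$, it also records a trace-zero function $y_j$ on $D_j$ such that $y_j^2=a_j$ and $x\circ f|_{D_j}=\gamma_j^++y_j\gamma_j^-$.

**Proposition 5.3.** *The schemes $Z_0$ and $Z$ are finite over $R$ and $O$, respectively. Over an algebraic closure of $\mathrm{Frac}\,O$, every genus 0 degree $d$ stable map through the $2d$ points $\gamma_j(\pm\sqrt{a_j})$, $j\le i$, and $p_j$, $j>i$, has a smooth domain and is birational.*

*Proof.* At each point of either base, the constraints form a divisor of degree $2d$ on $E$. At the closed point, this divisor is $\sum m_jp_j$. Consider an effective cycle with rational components that lies on a quadric of the pencil and cuts out the constraint divisor. By Lemma 5.1, its specialization to the closed point is irreducible and reduced, so the same holds for the cycle itself. Together with Lemma 5.2, this gives the last claim.

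At a point of $Z_0$ or $Z$, the divisors $D_j$ are disjoint, and their sum has degree $2d$ and lies in $f^{-1}(E)$. The equations of $E$ are thus proportional on the curve. The curve therefore lies on a quadric of the pencil, $f^*E=\sum D_j$, and its image cuts out the constraint divisor.

These properties of the image pass to stable limits, whose components are rational and so differ from $E$. By the first paragraph, every such limit lies in $M^*$. The divisors $D_j$ extend to the limit. So do the functions $y_j$, because a coordinate of $\gamma_j^-$ is a unit. Thus $Z_0$ and $Z$ are proper.

The map $f$ determines $D_j$ and $y_j$. A fiber of positive dimension would therefore give a complete nonconstant family of irreducible reduced rational curves through two fixed points. This is impossible by bend-and-break [K1, II.5]. ∎

### 5.3 Colliding pairs of points

Choose $U\subset M^*_R$ and a section as in Section 4.1, with $U$ containing the maps in the closed fibers of $Z_0$ and $Z$. Since $\kappa$ is infinite, we can assume that $f(\infty)\notin E$ for these maps.

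For $j\le i$, write
$$D_j=\{q_j=0\},\qquad q_j=z^2-e_jz+e_j',\qquad\delta_j=e_j^2-4e_j',\qquad y_j=u_j(2z-e_j).$$
For $j>i$, let $q_j=z-z_j$. Let $Y$ be the open subset of $U\times\mathbb A^{3i}\times\mathbb A^{2d-2i}$ on which the resultants $\mathrm{Res}(q_j,q_{j'})$, $j\ne j'$, and $\mathrm{Res}(q_j,f_0)$ are invertible. We give it the volume form $\Omega\wedge\prod de_j\,de_j'\,du_j\wedge\prod dz_j$. Then $Z=\mathrm{Spec}\,B$ is cut out in $Y_O$ by the $6d+i$ equations
$$\begin{aligned}
x\circ f-\gamma_j^+-u_j(2z-e_j)\gamma_j^-&\equiv0 \pmod{q_j},& u_j^2\delta_j-a_j&=0&&(j\le i),\\
x(f(z_j))-p_j&=0&&&&(j>i).
\end{aligned}\tag{5.2}$$

For $0\le h\le i$, set $a_1,\dots,a_h$ equal to 0 and replace the equation $u_j^2\delta_j-a_j=0$ by $u_j=0$ for $j\le h$. This defines a finite algebra $B_h$ over $O_h=K[[a_{h+1},\dots,a_i]]$, with residue map $\mathrm{res}_h$. Let
$$\varphi_h\in W(\mathrm{Frac}\,O_h)\quad\text{be the class of the form}\quad\mathrm{res}_h(u_{h+1}\cdots u_i\,xy).$$
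This form is nondegenerate because $u_j$ divides $a_j$.

**Lemma 5.4.** *Let $L=\mathrm{Frac}\,O$ and $A=\prod_{j\le i}L[y]/(y^2-a_j)\times L^{2d-2i}$. Then $Q_d(A)=\pm\langle2^i\rangle\varphi_0$.*

*Proof.* Regard $\gamma_j^\pm$ and $p_j$ in (5.2) as free parameters. They are affine coordinates on $P_A$. Let $O'$ be the local ring of $P_A$ at their given values. By Proposition 5.3 and the properness of $\mathrm{ev}$, the restriction of $\overline M_A$ to $O'$ is finite and is cut out by (5.2). The functions $u_j$ are units on it. By (R1), the form $\mathrm{res}(2^iu_1\cdots u_i\,xy)$ is unimodular over $O'$.

We compute the Jacobian of (5.2) over the generic point of $O'$. Let $z',z''$ be the roots of $q_j$, and let $y=u_j(z'-z'')$. Then
$$de_j\,de_j'\,du_j=\pm\,dz'\,dz''\,dy .$$
Replacing the six coefficients of the $j$-th congruence by its values at $z'$ and $z''$ multiplies the Jacobian by $\pm(z'-z'')^3$. The remaining equation is $y^2-a_j=0$ and contributes $2y$. The $j$-th pair thus changes the Jacobian of Lemma 4.1 by the factor
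$$\pm2y(z'-z'')^{-3}=\pm2u_j\delta_j^{-1}.$$
It follows that
$$\mathrm{Jac}=\pm\,2^iu_1\cdots u_i\;J(f)\prod_{j<j'}\mathrm{Res}(q_j,q_{j'})^2\prod_j\mathrm{Res}(q_j,f_0)^{-4},$$
with a sign independent of the solution.

By (R2), the generic fiber of our unimodular form is $\pm\mathrm{Tr}\langle J\rangle$, whose class is $\pm Q_d(A)$. Since $W(O')$ injects into $W(\mathrm{Frac}\,O')$, the closed fiber $\langle2^i\rangle\varphi_0$ has the same class. ∎

**Lemma 5.5.** *For $0\le h<i$, we have $\partial_{a_{h+1}}\varphi_h=\varphi_{h+1}$.*

*Proof.* Write $a,u,\delta$ for $a_{h+1},u_{h+1},\delta_{h+1}$, and let $g=u_{h+2}\cdots u_i$. Let $\mathcal L$ be the localization of $B_h$ at the prime $(a)$ of $O_h$. The element $g$ is a unit in $\mathcal L$.

By (R1), the lattice dual to $\mathcal L$ for the form $\mathrm{res}_h(guxy)$ is $u^{-1}\mathcal L$. The quotient $u^{-1}\mathcal L/\mathcal L\cong\mathcal L/u\mathcal L$ is annihilated by $a=u^2\delta$. By (W1), the second residue is the form
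$$\mathrm{res}_h\big(g\,(a/u)\,xy\big)=\mathrm{res}_h(g\,u\delta\,xy)\bmod a$$
on $\mathcal L/u\mathcal L$. Modulo $a$, the equation $u^2\delta-a$ is $u\delta$ times the equation $u$. By (R3), this form is $\mathrm{res}_{h+1}(gxy)$. ∎

### 5.4 Conclusion of the proof

Apply $\partial_{a_1},\dots,\partial_{a_i}$ in turn to (5.1), with $A$ as in Lemma 5.4. Each split pair of points contributes the form $\langle2,2\rangle=2$, and $\partial_{a_j}\langle2,2a_j\rangle=\langle2\rangle$. The result is $\langle2^i\rangle\rho_i$, where
$$\rho_i=\sum_{l=i}^d2^{l-i}\binom{d-i}{l-i}b_l'\in W(\mathbb Q).$$
By Lemmas 5.4 and 5.5, the image of $\rho_i$ in $W(K)$ is $\pm\varphi_i$.

The equations defining $B_i$ have coefficients in $R$, and they cut out $Z_0$ in $Y$. By Proposition 5.3 and (R1), $\varphi_i$ is represented by a unimodular form over $R$.

If $\ell=2$, it follows that the discriminant of $\rho_i$ has even 2-adic valuation. If $\ell$ is odd, the second residue of $\rho_i$ at $\ell$ vanishes in $W(\kappa)$. It then vanishes in $W(\mathbb F_\ell)$, because $\kappa$ is the function field of a smooth variety with a rational point. Since $\ell$ was arbitrary, (W2) gives $\rho_i\in\mathbb Z$.

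The transformation from $(b_l')$ to $(\rho_i)$ is integral and unitriangular. Thus $b_l'\in\mathbb Z$ for all $l$. Take $A=\mathbb C^s\times\mathbb R^{2d-2s}$ in (5.1) and compare signatures. By Theorem 1.3(2),
$$W_d(s)=\sum_l2^l\binom{d-s}{l}b_l' .$$
Taking finite differences gives $b_l'=b_l$. This proves the theorem in characteristic 0.

Finally, let $F$ have odd characteristic. Choose a complete discrete valuation ring $R'$ with residue field $F$ and with fraction field of characteristic 0. Lift $A$ to an étale $R'$-algebra, and lift $p$ to a configuration over $R'$.

The space of stable maps through the lift is proper over $R'$. Since $p$ is regular, this space is étale along its closed fiber by (3.1). It is thus finite étale over $R'$, and $J$ is a unit on it. The formula holds over the fraction field, and by (1.2) both of its sides are built from unimodular forms over $R'$. The first residue homomorphism then gives the formula over $F$. ∎
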